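\documentclass[12pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,theorem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\operatorname{\mathbb{E}}}
\newcommand{\PP}{\operatorname{\mathbb{P}}}
\newcommand{\bA}{{\boldsymbol{A}}}
\newcommand{\bB}{{\boldsymbol{B}}}
\newcommand{\tbB}{\widetilde{\bB}}
\newcommand{\bC}{{\boldsymbol{C}}}
\newcommand{\obC}{\overline{\bC}}
\newcommand{\bI}{{\boldsymbol{I}}}
\newcommand{\bQ}{{\boldsymbol{Q}}}
\newcommand{\bR}{{\boldsymbol{R}}}
\newcommand{\bV}{{\boldsymbol{V}}}
\newcommand{\bX}{{\boldsymbol{X}}}
\newcommand{\bc}{{\boldsymbol{c}}}
\newcommand{\be}{{\boldsymbol{e}}}
\newcommand{\bg}{{\boldsymbol{g}}}
\newcommand{\bu}{{\boldsymbol{u}}}
\newcommand{\bv}{{\boldsymbol{v}}}
\newcommand{\bx}{{\boldsymbol{x}}}
\newcommand{\by}{{\boldsymbol{y}}}
\newcommand{\bz}{{\boldsymbol{z}}}
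\newcommand{\bbeta}{{\boldsymbol{\beta}}}
\newcommand{\tbbeta}{\widetilde{\bbeta}}
\newcommand{\blambda}{{\boldsymbol{\lambda}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\bzero}{{\boldsymbol{0}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\vare}{\varepsilon}
\newcommand{\nt}{{\lfloor nt\rfloor}}
\newcommand{\stoch}{\stackrel{\PP}{\longrightarrow}}
\newcommand{\distr}{\stackrel{\mathcal{D}}{\longrightarrow}}
\newcommand{\proofend}{\hfill\mbox{$\Box$}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\theoremstyle{change} \theorembodyfont{\em}
\newtheorem{Lem}{Lemma.}[section]
\newtheorem{Thm}[Lem]{Theorem.}
\newtheorem{Def}[Lem]{Definition.}
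\theorembodyfont{\rm}
\newtheorem{Rem}[Lem]{Remark.}
\newtheorem{Ex}[Lem]{Example.}

\begin{document}

\begin{center}
{\bfseries\Large A short proof of the diffusion approximation for\\[1mm]
critical, irreducible multi-type continuous state\\[2mm]
branching processes with immigration}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A short proof is given of the theorem of Barczy and Pap that a critical, irreducible multi-type continuous state and continuous time branching process with immigration, suitably scaled, converges weakly to a squared Bessel process on the ray of a Perron vector. The proof works with the Laplace transform of the process and computes none of its moments. Gronwall's inequality identifies the motion along the ray, and a one-sided exponential bound keeps the process close to the ray. Fourth moments are not needed: second moments of the branching measures and a first moment of the immigration measure suffice, and the initial distribution is arbitrary. The convergence also holds without discretization of time.
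\end{abstract}

\section{Introduction}

Diffusion approximations for critical branching processes with immigration have been studied for more than fifty years. In the single-type case they can be derived from generating functions, see Kawazu and Watanabe \cite{KawWat} and Li \cite{Li06}. Wei and Winnicki \cite[Theorem 2.1]{WeiWin} obtained a squared Bessel process as the limit of $(n^{-1}X_\nt)_{t\geq0}$, where $X$ is a critical Galton--Watson process with immigration having finite variances.

For single-type continuous state and continuous time branching processes with immigration (CBI processes), the corresponding result is due to Huang et al.\ \cite[Theorem 2.3]{HuaMaZhu}, see also Barczy et al.\ \cite[Corollary 2.1]{BarDorLiPap}.

With several types the limit lives on a ray. Joffe and M\'etivier \cite{JofMet} treated Galton--Watson processes without immigration, while Isp\'any and Pap \cite{IspPap14} and Danka and Pap \cite{DanPap} allowed immigration. Barczy and Pap \cite[Theorem 4.1]{BarPap} proved convergence of $(n^{-1}\bX_\nt)_{t\geq0}$ for a critical, irreducible multi-type CBI process $\bX$ under fourth order moment conditions.

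More recently, Horton et al.\ \cite{HorEtAl} found gamma limits at a single time for critical non-local branching processes and superprocesses with immigration. Baake et al.\ \cite{BaaEtAl} proved a functional limit theorem for $h$-transformed multi-type Galton--Watson processes with finite third moments, by checking convergence of finite dimensional distributions and tightness directly. The purpose of this note is to give a short proof of the theorem of Barczy and Pap.

Sections \ref{section_CBI} and \ref{section_crit} contain the definitions and the Laplace transform of a multi-type CBI process. In Section \ref{section_result} we state the result, Theorem \ref{main}. It contains the theorem of Barczy and Pap, and it settles two points left open by them, see Remark \ref{Rem_compare}.

Section \ref{section_proof} gives the proof. Let $\bu$ and $\bv$ be the right and left Perron vectors and put $Y_t=\langle\bv,\bX_t\rangle$. First, Gronwall's inequality shows that the Laplace transform of $n^{-1}Y_{nt}$ converges uniformly in the initial state, and this gives the functional limit of $Y$. It remains to show that $\bX_t-Y_t\bu$ is uniformly small compared with $n$. This vector is orthogonal to the positive vector $\bv$, so it is enough to bound its coordinates \emph{from below}. Lower tails are controlled by the Laplace transform, and they are exponentially small even if the jumps have heavy tails. A union bound then finishes the proof.

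For comparison, the proof in \cite{BarPap} applies a limit theorem of Isp\'any and Pap \cite{IspPap10} to a $d$-dimensional martingale and then recovers $\bX$ from it. This requires uniqueness for an auxiliary $d$-dimensional stochastic differential equation (SDE), a conditional variance formula, moment estimates up to order four, a Lindeberg condition, an exponential rate in Perron's theorem, and a continuous mapping theorem for a sequence of maps. None of these is used here. Our only general limit theorem is the textbook fact that convergence of semigroups to a Feller semigroup implies weak convergence, and we apply it only to the scalar process $Y$.

Several ingredients are classical. The separation of the Perron component from a rapidly relaxing remainder is used, e.g., in Ethier and Kurtz \cite[Chapter 9, Section 2]{EthKur}. Integral equations like \eqref{mild} are standard for superprocesses, see Li \cite{Li11}. Our treatment of $Y$ adapts the transform method of \cite{KawWat,Li06}. Exponential test functions were examined for the present model by Barczy and Pap \cite[Proposition 3.4]{BarPapGen}, who showed that the scaled generators do not converge on them in general; their obstruction vanishes when the exponent is a multiple of $\bv$. The lower tail estimate is a maximal form of Chernoff's bound. We have not found in the literature its use for confining the process to the Perron ray.

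Appendix \ref{app_Perron} derives the matrix facts that we need from Perron's theorem, and Appendix \ref{app_conv} states the quoted results on weak convergence.

\section{Multi-type CBI processes}
\label{section_CBI}

We write $\NN=\{1,2,\ldots\}$, $\RR_+=[0,\infty)$, $\RR_{++}=(0,\infty)$, $U_d=\RR_+^d\setminus\{\bzero\}$, $x\land y=\min\{x,y\}$ and $x^+=\max\{x,0\}$. The Euclidean norm and the induced matrix norm are both denoted by $\|\cdot\|$, the standard basis of $\RR^d$ by $\be_1,\ldots,\be_d$, and the unit matrix by $\bI_d$. A vector $\bx$ has coordinates $x_i$, and the indices $i,j$ always run over $\{1,\ldots,d\}$. Inequalities between vectors are meant coordinatewise. The parametrization below is that of \cite{BarPap}.

\begin{Def}
The parameters $(d,\bc,\bbeta,\bB,\nu,\bmu)$ are admissible if $d\in\NN$, $\bc,\bbeta\in\RR_+^d$, the matrix $\bB=(b_{i,j})\in\RR^{d\times d}$ has non-negative off-diagonal entries, and $\nu$ and the components of $\bmu=(\mu_1,\ldots,\mu_d)$ are Borel measures on $U_d$ with
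\[
 \int_{U_d}(1\land\|\bz\|)\,\nu(\dd\bz)<\infty,\qquad
 \int_{U_d}\Bigl(\|\bz\|\land\|\bz\|^2+\sum_{j\ne i}z_j\Bigr)\mu_i(\dd\bz)<\infty\quad\text{for all $i$.}
\]
\end{Def}

The associated branching and immigration mechanisms are, for $\blambda\in\RR_+^d$,
\begin{align*}
 \varphi_i(\blambda)&:=c_i\lambda_i^2-\langle\bB\be_i,\blambda\rangle
   +\int_{U_d}\bigl(\ee^{-\langle\blambda,\bz\rangle}-1+\lambda_i(1\land z_i)\bigr)\,\mu_i(\dd\bz),\\
 \psi(\blambda)&:=\langle\bbeta,\blambda\rangle+\int_{U_d}\bigl(1-\ee^{-\langle\blambda,\bz\rangle}\bigr)\,\nu(\dd\bz)\geq0 .
\end{align*}
The following existence theorem is contained in Duffie et al.\ \cite[Theorem 2.7 and Lemma 9.2]{DufFilSch}. For the present notation, see Barczy et al.\ \cite[Theorem 2.4 and Remark 2.5]{BarLiPap}.

\begin{Thm}\label{CBI_exists}
For admissible parameters and $\blambda\in\RR_+^d$, the system
\begin{equation}\label{ODE}
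 \partial_tV_i(t,\blambda)=-\varphi_i(\bV(t,\blambda)),\qquad \bV(0,\blambda)=\blambda,
\end{equation}
has a unique continuously differentiable solution $\bV(\cdot,\blambda):\RR_+\to\RR_+^d$. The formula
\begin{equation}\label{Laplace}
 \int_{\RR_+^d}\ee^{-\langle\blambda,\by\rangle}P_t(\bx,\dd\by)
 =\exp\Bigl\{-\langle\bx,\bV(t,\blambda)\rangle-\int_0^t\psi(\bV(s,\blambda))\,\dd s\Bigr\},
 \qquad\bx,\blambda\in\RR_+^d,
\end{equation}
defines a conservative Feller transition semigroup $(P_t)_{t\in\RR_+}$ on $\RR_+^d$.
\end{Thm}

A Markov process $(\bX_t)_{t\in\RR_+}$ with this semigroup is a \emph{multi-type CBI process} with the given parameters. In \cite{BarPap} the same semigroup is specified through its generator, see \cite[Theorem 2.4]{BarLiPap}. By the Feller property the process has a c\`adl\`ag modification, which we use throughout. The coordinates of $\bX_t$ are denoted by $X_{t,i}$.

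\section{Irreducible and critical multi-type CBI processes}
\label{section_crit}

With the Kronecker symbol $\delta_{i,j}$, let
\[
 \tbB:=\Bigl(b_{i,j}+\int_{U_d}(z_i-\delta_{i,j})^+\,\mu_j(\dd\bz)\Bigr)_{i,j}.
\]
Admissibility makes the entries of $\tbB$ finite, and non-negative off the diagonal.

\begin{Def}
A multi-type CBI process is irreducible if $\tbB$ is irreducible, that is, if no simultaneous permutation of its rows and columns makes it block triangular with two non-empty square diagonal blocks. It is critical if, in addition, the largest real part of an eigenvalue of $\tbB$ is $0$.
\end{Def}

For such a process, $\ee^{\tbB}$ has unique right and left eigenvectors $\bu,\bv\in\RR_{++}^d$ for the eigenvalue $1$ with $\sum_iu_i=1$ and $\langle\bv,\bu\rangle=1$, its \emph{Perron vectors}. Moreover,
\begin{equation}\label{Perron}
 \ee^{t\tbB^\top}\in\RR_+^{d\times d}\quad\text{and}\quad\ee^{t\tbB^\top}\bv=\bv\quad\text{for $t\in\RR_+$,}\qquad
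 \lim_{t\to\infty}\ee^{t\tbB^\top}=\bv\bu^\top .
\end{equation}
These facts are proved in Appendix \ref{app_Perron}.

\section{Convergence result}
\label{section_result}

The symbol $\distr$ stands for weak convergence in the Skorokhod space $\DD(\RR_+,\RR^k)$ of the appropriate dimension $k$, and $\stoch$ for convergence in probability.

\begin{Thm}\label{main}
Let $(\bX_t)_{t\in\RR_+}$ be an irreducible and critical multi-type CBI process with parameters $(d,\bc,\bbeta,\bB,\nu,\bmu)$, Perron vectors $\bu,\bv$ and an arbitrary initial distribution. Assume that
\begin{equation}\label{moments}
 \int_{U_d}\|\bz\|\,\nu(\dd\bz)<\infty,\qquad\int_{U_d}\|\bz\|^2\,\mu_i(\dd\bz)<\infty\quad\text{for all $i$,}
\end{equation}
and put
\[
 \tbbeta:=\bbeta+\int_{U_d}\bz\,\nu(\dd\bz),\qquad
 \bC_i:=2c_i\be_i\be_i^\top+\int_{U_d}\bz\bz^\top\mu_i(\dd\bz),\qquad
 \obC:=\sum_{i=1}^du_i\bC_i .
\]
Then, as $n\to\infty$,
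\begin{align}
 (n^{-1}\bX_{nt})_{t\in\RR_+}&\distr(\cX_t\bu)_{t\in\RR_+},\label{conv_cont}\\
 (n^{-1}\bX_\nt)_{t\in\RR_+}&\distr(\cX_t\bu)_{t\in\RR_+},\label{conv_step}
\end{align}
where $\cX$ is the unique strong solution, with $\cX_0=0$, of the SDE
\begin{equation}\label{SDE}
 \dd\cX_t=\langle\bv,\tbbeta\rangle\,\dd t+\sqrt{\langle\obC\bv,\bv\rangle\cX_t^+}\,\dd\cW_t
\end{equation}
driven by a standard Brownian motion $\cW$.
\end{Thm}

\begin{Rem}\label{Rem_compare}
By admissibility, \eqref{moments} restricts the measures only on $\{\|\bz\|\geq1\}$. Theorem 4.1 of \cite{BarPap} asserts \eqref{conv_step} when $\nu,\mu_1,\ldots,\mu_d$ have finite fourth moments on this set and $\EE(\|\bX_0\|^4)<\infty$, so it is a special case of Theorem \ref{main}. That second moments should suffice is suggested in \cite[Remark 4.2]{BarPap}. The convergence \eqref{conv_cont} for $d\geq2$ is mentioned as open in \cite[Section 1]{BarPap}.
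\proofend
\end{Rem}

\begin{Rem}\label{Rem_limit}
Put $a:=\langle\bv,\tbbeta\rangle\geq0$ and $\gamma:=\frac12\langle\obC\bv,\bv\rangle\geq0$. For each initial value $y\in\RR_+$, the SDE \eqref{SDE} has a pathwise unique strong solution, and these solutions form an $\RR_+$-valued Markov process, see Ikeda and Watanabe \cite[Chapter IV, Example 8.2]{IkeWat} (the case $\gamma=0$ is trivial). For $\theta>0$,
\begin{equation}\label{Laplace_limit}
 \EE(\ee^{-\theta\cX_t}\,|\,\cX_0=y)=\exp\Bigl\{-yg(t)-a\int_0^tg(s)\,\dd s\Bigr\},
 \qquad g(t):=\frac{\theta}{1+\gamma\theta t}.
\end{equation}
Indeed, $g'=-\gamma g^2$, so by It\^o's formula $\exp\{-\cX_sg(t-s)-a\int_0^{t-s}g(r)\,\dd r\}$, $s\in[0,t]$, is a bounded martingale. Thus the semigroup $(S_t)_{t\in\RR_+}$ of $\cX$ is the Feller semigroup of Theorem \ref{CBI_exists} with parameters $(1,\gamma,a,0,0,0)$.
\proofend
\end{Rem}

\begin{Ex}
Let $d=2$, $\bc=\bbeta=\bzero$ and $\bB=-\frac32\bI_2$. Let $\mu_1$, $\mu_2$ and $\nu$ be the laws of $\xi\be_2$, $\xi\be_1$ and $\zeta\be_1$, where $\PP(\xi>x)=x^{-3}$ and $\PP(\zeta>x)=x^{-2}$ for $x\geq1$. Then
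\[
 \tbB=\frac32\begin{bmatrix}-1&1\\1&-1\end{bmatrix},\qquad
 \bv=2\bu=\begin{bmatrix}1\\1\end{bmatrix},\qquad\tbbeta=2\be_1,\qquad\obC=\frac32\bI_2 .
\]
Theorem \ref{main} applies with $\dd\cX_t=2\,\dd t+\sqrt{3\cX_t^+}\,\dd\cW_t$, although $\EE(\xi^3)=\EE(\zeta^2)=\infty$.
\end{Ex}

\section{Proof of Theorem \ref{main}}
\label{section_proof}

Put $Y_t:=\langle\bv,\bX_t\rangle$ and $\cY^{(n)}_t:=n^{-1}Y_{nt}$. Define $\bR,\bQ:\RR_+^d\to\RR_+^d$ by
\[
 R_i(\blambda):=c_i\lambda_i^2+\int_{U_d}\bigl(\ee^{-\langle\blambda,\bz\rangle}-1+\langle\blambda,\bz\rangle\bigr)\,\mu_i(\dd\bz),
 \qquad Q_i(\blambda):=\frac12\langle\bC_i\blambda,\blambda\rangle ,
\]
and let $\bR^{(n)}(\blambda):=n^2\bR(\blambda/n)$. Since $z_i=(1\land z_i)+(z_i-1)^+$, the system \eqref{ODE} reads $\partial_t\bV=\tbB^\top\bV-\bR(\bV)$. By variation of constants,
\begin{equation}\label{mild}
 \bV(t,\blambda)=\ee^{t\tbB^\top}\blambda-\int_0^t\ee^{(t-s)\tbB^\top}\bR(\bV(s,\blambda))\,\dd s,
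 \qquad\text{hence}\qquad\bzero\leq\bV(t,\blambda)\leq\ee^{t\tbB^\top}\blambda .
\end{equation}
Taylor's formula gives, with the abbreviation $w=\langle\blambda,\bz\rangle\in[0,\|\blambda\|\|\bz\|]$,
\begin{align*}
 0&\leq Q_i(\blambda)-R^{(n)}_i(\blambda)\leq\int_{U_d}w^2\Bigl(1\land\frac wn\Bigr)\mu_i(\dd\bz),\\
 0&\leq\langle\tbbeta,\blambda\rangle-n\psi(\blambda/n)\leq\int_{U_d}w\Bigl(1\land\frac wn\Bigr)\nu(\dd\bz).
\end{align*}
Therefore, by \eqref{moments} and dominated convergence,
\begin{equation}\label{Taylor}
 \bzero\leq\bR^{(n)}\leq\bQ,\qquad\bR^{(n)}(\blambda)\to\bQ(\blambda),\qquad n\psi(\blambda/n)\to\langle\tbbeta,\blambda\rangle,
\end{equation}
both limits being uniform on bounded subsets of $\RR_+^d$.

\medskip
\noindent\textbf{Step 1: the motion along the ray.} We show that
\begin{equation}\label{conv_Y}
 \cY^{(n)}\distr\cX .
\end{equation}
Fix $\theta>0$, take $a$, $\gamma$ and $g$ from Remark \ref{Rem_limit}, and put $\bg_n(t):=n\bV(nt,\theta\bv/n)$. By \eqref{mild} and \eqref{Perron}, both $\bg_n(t)$ and $g(t)\bv$ lie in the box $K:=\{\blambda:\bzero\leq\blambda\leq\theta\bv\}$, and
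\[
 \bg_n(t)=\theta\bv-\int_0^t\ee^{n(t-s)\tbB^\top}\bR^{(n)}(\bg_n(s))\,\dd s,\qquad
 g(t)\bv=\theta\bv-\int_0^t\bv\bu^\top\bQ(g(s)\bv)\,\dd s .
\]
The second equation holds because $g'=-\gamma g^2$ and $\bu^\top\bQ(\bv)=\gamma$. Let $\ell$ be a Lipschitz constant of $\bv\bu^\top\bQ$ on $K$, and let $T>0$. Subtracting the two equations, we get
\[
 \|\bg_n(t)-g(t)\bv\|\leq\vare_n+\ell\int_0^t\|\bg_n(s)-g(s)\bv\|\,\dd s,\qquad t\in[0,T],
\]
where
\[
 \vare_n:=\sup_K\|\bQ\|\int_0^T\|\ee^{ns\tbB^\top}-\bv\bu^\top\|\,\dd s+T\|\bv\bu^\top\|\sup_K\|\bR^{(n)}-\bQ\| .
\]
Here $\vare_n\to0$ by \eqref{Perron}, bounded convergence and \eqref{Taylor}. By Gronwall's inequality, $\bg_n\to g\bv$ locally uniformly on $\RR_+$.

Now fix $t\in\RR_+$ and write $\pi_n(\bx):=n^{-1}\langle\bv,\bx\rangle$. By \eqref{Laplace},
\[
 \EE\bigl(\ee^{-\theta\pi_n(\bX_{nt})}\,\big|\,\bX_0=\bx\bigr)
 =\exp\Bigl\{-n^{-1}\langle\bx,\bg_n(t)\rangle-\int_0^tn\psi(\bg_n(s)/n)\,\dd s\Bigr\}.
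\]
The integral does not depend on $\bx$, and it tends to $a\int_0^tg(s)\,\dd s$ by \eqref{Taylor}. Since $g(t)\bv\in\RR_{++}^d$, there are $\rho_n\to0$ with $(1-\rho_n)g(t)\bv\leq\bg_n(t)\leq(1+\rho_n)g(t)\bv$. Once $\rho_n<1$, the mean value theorem gives, with $p:=\pi_n(\bx)g(t)\geq0$,
\[
 \bigl|\ee^{-n^{-1}\langle\bx,\bg_n(t)\rangle}-\ee^{-p}\bigr|\leq\rho_n\,p\,\ee^{-(1-\rho_n)p}\leq\frac{\rho_n}{1-\rho_n}.
\]
Comparing with \eqref{Laplace_limit}, we obtain for $f(y)=\ee^{-\theta y}$ that
\begin{equation}\label{semigroups}
 \sup_{\bx\in\RR_+^d}\bigl|P_{nt}(f\circ\pi_n)(\bx)-(S_tf)(\pi_n(\bx))\bigr|\to0 .
\end{equation}
By the Stone--Weierstrass theorem, these exponentials span a dense subspace of the space $C_0(\RR_+)$ of continuous functions vanishing at infinity. As $P_{nt}$ and $S_t$ are contractions, \eqref{semigroups} holds for all $f\in C_0(\RR_+)$. Finally, $\pi_n(\bX_0)\to0$ almost surely, so Theorem \ref{Thm_EK}, applied to $Z^{(n)}_t=\bX_{nt}$, yields \eqref{conv_Y}.

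\medskip
\noindent\textbf{Step 2: the distance from the ray.} We show that, for each $T>0$,
\begin{equation}\label{collapse}
 n^{-1}\sup_{t\in[0,nT]}\|\bX_t-Y_t\bu\|\stoch0 .
\end{equation}
Put $\Delta_t:=\max_i(u_iY_t-X_{t,i})^+$. Since $\sum_iv_i(u_iY_t-X_{t,i})=0$, we have
\[
 \sum_{i=1}^dv_i|u_iY_t-X_{t,i}|=2\sum_{i=1}^dv_i(u_iY_t-X_{t,i})^+\leq2\Delta_t\sum_{i=1}^dv_i .
\]
All $v_i$ are positive, so it suffices to prove \eqref{collapse} with $\Delta_t$ in place of the norm.

Fix $\vare>0$. We claim that there are $L,\theta>0$ and $h\in(0,L]$ such that, for all $i$,
\begin{equation}\label{choice}
 \bV(L,\theta\be_i)\geq\theta(u_i-\vare)\bv,\qquad
 \bV(s,\theta\be_i)\leq\theta(\be_i+\vare\bv)\quad\text{for $s\in[0,h]$.}
\end{equation}
Indeed, by \eqref{Perron} we can choose $L$ with $\ee^{L\tbB^\top}\be_i\geq(u_i-\vare/2)\bv$ for all $i$. By \eqref{mild} and $\bzero\leq\bR\leq\bQ$, we have $\bV(L,\theta\be_i)=\theta\ee^{L\tbB^\top}\be_i+\mathrm{O}(\theta^2)$ as $\theta\downarrow0$, so a small $\theta$ gives the first inequality. With this $\theta$ fixed, a small $h$ gives the second one, by continuity at $s=0$. Note that $L$, $\theta$ and $h$ do not depend on $n$.

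Let $(\cF_t)_{t\in\RR_+}$ be the natural filtration of $\bX$. For fixed $i$ and $r\in\RR_+$, consider the positive martingale with mean $1$
\[
 M_t:=\frac{\EE(\ee^{-\theta X_{r+L,i}}\,|\,\cF_t)}{\EE(\ee^{-\theta X_{r+L,i}}\,|\,\cF_r)},\qquad t\in[r,r+L].
\]
By the Markov property and \eqref{Laplace}, a c\`adl\`ag version of it is given by
\[
 \log M_t=\langle\bX_r,\bV(L,\theta\be_i)\rangle-\langle\bX_t,\bV(r+L-t,\theta\be_i)\rangle+\int_{r+L-t}^L\psi(\bV(s,\theta\be_i))\,\dd s .
\]
Doob's maximal inequality gives $\PP(\sup_tM_t>n^2)\leq n^{-2}$. Using \eqref{choice}, $\bX\geq\bzero$ and $\psi\geq0$, we conclude that, with probability at least $1-n^{-2}$,
\begin{equation}\label{lower}
 (u_i-\vare)Y_r-X_{t,i}-\vare Y_t\leq\frac{2\log n}{\theta}\qquad\text{for all $t\in[r+L-h,r+L]$.}
\end{equation}

Let $A_n$ be the event that \eqref{lower} holds for all $i$ and all multiples $r$ of $h$ in $[0,nT]$. Then
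\[
 \PP(A_n)\geq1-d\,(1+nT/h)\,n^{-2}\to1 .
\]
Each $t\in[L,nT]$ belongs to $[r+L-h,r+L]$ for one of these $r$, and then $0\leq t-r\leq L$. As $u_i\leq1$, on $A_n$ the inequalities \eqref{lower} give
\[
 \Delta_t\leq\vare(Y_r+Y_t)+|Y_t-Y_r|+\frac{2\log n}{\theta}.
\]
For $t\leq L$ we simply use $\Delta_t\leq Y_t$. With the modulus of continuity $\omega_T$ of Appendix \ref{app_conv}, we thus have on $A_n$
\[
 \frac1n\sup_{t\in[0,nT]}\Delta_t\leq2\vare\sup_{t\in[0,T]}\cY^{(n)}_t
 +\omega_T\Bigl(\cY^{(n)},\frac Ln\Bigr)+\frac{2\log n}{\theta n}+\frac1n\sup_{t\in[0,L]}Y_t .
\]
By \eqref{conv_Y} and Lemma \ref{Lem_cont}(i), the last three terms tend to $0$ in probability, and the sequence $\sup_{t\in[0,T]}\cY^{(n)}_t$, $n\in\NN$, is tight. Hence, for every $\eta>0$,
\[
 \limsup_{n\to\infty}\PP\Bigl(\frac1n\sup_{t\in[0,nT]}\Delta_t>2\eta\Bigr)
 \leq\sup_{n\in\NN}\PP\Bigl(2\vare\sup_{t\in[0,T]}\cY^{(n)}_t>\eta\Bigr),
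\]
and the right-hand side tends to $0$ as $\vare\downarrow0$. This proves \eqref{collapse}.

\medskip
\noindent\textbf{Conclusion.} By \eqref{conv_Y} we have $\cY^{(n)}\bu\distr\cX\bu$, so \eqref{collapse} and Lemma \ref{Lem_cont}(ii) give \eqref{conv_cont}. Since
\[
 \sup_{t\in[0,T]}\|n^{-1}\bX_\nt-n^{-1}\bX_{nt}\|\leq\omega_T\bigl((n^{-1}\bX_{nt})_{t\in\RR_+},n^{-1}\bigr),
\]
the convergence \eqref{conv_step} follows from \eqref{conv_cont} and the two parts of Lemma \ref{Lem_cont}.
\proofend

\appendix
\vspace*{8mm}
\noindent{\bfseries\Large Appendices}

\section{Consequences of Perron's theorem}
\label{app_Perron}

We use Perron's theorem in the following form, see Horn and Johnson \cite[Theorem 8.2.11]{HorJoh}.

\begin{Thm}\label{Thm_Perron}
If $\bA\in\RR_{++}^{d\times d}$ has spectral radius $1$, then $1$ is an algebraically simple eigenvalue of $\bA$, with right and left eigenvectors $\bu,\bv\in\RR_{++}^d$. If these are normalized by $\langle\bv,\bu\rangle=1$, then $\bA^k\to\bu\bv^\top$ as $k\to\infty$.
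\end{Thm}

\noindent\textbf{Proof of \eqref{Perron}.}
For large $\kappa$ the matrix $\tbB+\kappa\bI_d$ is non-negative and irreducible, so for all $i,j$ one of its powers has a positive $(i,j)$ entry. Hence $\ee^{t\tbB}=\ee^{-\kappa t}\ee^{t(\tbB+\kappa\bI_d)}$ has positive entries for $t>0$. By criticality the spectral radius of $\ee^{\tbB}$ is $1$, and Theorem \ref{Thm_Perron} provides $\bu$ and $\bv$. Since $\tbB$ commutes with $\ee^{\tbB}$ and the eigenvalue $1$ is simple, $\tbB\bu=\alpha\bu$ for a real $\alpha$ with $\ee^\alpha=1$. Thus $\tbB\bu=\bzero$, and in the same way $\tbB^\top\bv=\bzero$. Consequently $\ee^{t\tbB^\top}\bv=\bv$, and
\[
 \ee^{t\tbB}-\bu\bv^\top=\ee^{(t-\lfloor t\rfloor)\tbB}\bigl(\ee^{\lfloor t\rfloor\tbB}-\bu\bv^\top\bigr)\to\bzero\qquad\text{as $t\to\infty$.}
\]
Transposition completes the proof.
\proofend

\section{Weak convergence of c\`adl\`ag processes}
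\label{app_conv}

The next statement is the case of Ethier and Kurtz \cite[Chapter 4, Theorem 2.11]{EthKur} in which the limiting state space is $\RR_+$. The processes $\pi_n(Z^{(n)})$ in it need not be Markov.

\begin{Thm}\label{Thm_EK}
For $n\in\NN$, let $Z^{(n)}$ be a Markov process in a metric space $E_n$, with semigroup $(P^{(n)}_t)_{t\in\RR_+}$ given by a transition function. Let $\pi_n:E_n\to\RR_+$ be a measurable map such that $\pi_n(Z^{(n)})$ has c\`adl\`ag paths. Let $\cX$ be a c\`adl\`ag Markov process in $\RR_+$ with a conservative Feller semigroup $(S_t)_{t\in\RR_+}$ on $C_0(\RR_+)$. Suppose that $\pi_n(Z^{(n)}_0)$ converges in distribution to $\cX_0$, and that
\[
 \sup_{x\in E_n}\bigl|P^{(n)}_t(f\circ\pi_n)(x)-(S_tf)(\pi_n(x))\bigr|\to0
 \qquad\text{for all $f\in C_0(\RR_+)$ and $t\in\RR_+$.}
\]
Then $\pi_n(Z^{(n)})\distr\cX$.
\end{Thm}

For $f\in\DD(\RR_+,\RR^k)$, let $\omega_T(f,\delta):=\sup\{\|f(t)-f(s)\|:s,t\in[0,T],\ |t-s|\leq\delta\}$.

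\begin{Lem}\label{Lem_cont}
Suppose that $\cU^{(n)}\distr\cU$, where $\cU$ has continuous paths.
\begin{enumerate}
\item[\textup{(i)}] For each $T>0$, the sequence $\sup_{t\in[0,T]}\|\cU^{(n)}_t\|$, $n\in\NN$, is tight, and $\omega_T(\cU^{(n)},\delta_n)\stoch0$ whenever $\delta_n\downarrow0$.
\item[\textup{(ii)}] If $\cV^{(n)}$ are c\`adl\`ag processes with $\sup_{t\in[0,T]}\|\cV^{(n)}_t-\cU^{(n)}_t\|\stoch0$ for all $T>0$, then $\cV^{(n)}\distr\cU$.
\end{enumerate}
\end{Lem}

\noindent\textbf{Proof.}
Convergence in $\DD(\RR_+,\RR^k)$ to a continuous function is locally uniform, see Jacod and Shiryaev \cite[VI.1.17]{JacShi}. So (i) follows from Skorokhod's representation theorem. Part (ii) is Slutsky's lemma in the form \cite[VI.3.31]{JacShi}.
\proofend

\end{document}
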